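# A short proof of the Borcea–Brändén classification of stability preservers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Borcea–Brändén classification of linear operators that preserve non-vanishing on products of circular domains. In bounded degree, the proof rests on a mean value identity: every value of a linear functional is a value of the input polynomial times a value of the symbol. The identity is proved by induction, and each step solves one quadratic equation. For the half-plane in unbounded degree, one application of the maximum principle replaces the multivariate Szász estimates.

## 1. Introduction

### 1.1. The theorems

Let $\mathbb D$ be the open unit disc and $\mathbb H$ the open upper half-plane. A polynomial is *$\Omega$-stable* if it has no zero in $\Omega$. For $\kappa\in\mathbb N^n$, let $V_\kappa$ be the space of complex polynomials in $n$ variables of degree at most $\kappa_j$ in the $j$th variable. We use multi-index notation.

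Fix Möbius maps $\phi_j(t)=(a_jt+b_j)/(c_jt+d_j)$ with $a_jd_j-b_jc_j=1$, and put
$$C_j=\{t\in\mathbb C:\phi_j(t)\in\mathbb H\},\qquad C=C_1\times\dots\times C_n .$$
Each $C_j$ is an open disc, an open half-plane, or the exterior of a closed disc. Let $J$ be the set of $j$ for which $C_j$ is an exterior. Let $\mathcal N_\kappa(C)$ be the set of $C$-stable $f\in V_\kappa$ with $\deg_{z_j}f=\kappa_j$ for all $j\in J$.

The *algebraic symbol* of a linear operator $T:V_\kappa\to\mathbb C[z_1,\dots,z_n]$ is
$$G_T(z,w)=T\Big[\prod_{j=1}^n K_j(z_j,w_j)^{\kappa_j}\Big],$$
where $T$ acts on the variables $z$ and
$$K_j(s,t)=(a_js+b_j)(c_jt+d_j)+(a_jt+b_j)(c_js+d_j).$$

We prove the two classification theorems of Borcea and Brändén [1, Theorems 2.2 and 2.3].

**Theorem A.** *A linear operator $T:V_\kappa\to\mathbb C[z_1,\dots,z_n]$ maps every element of $\mathcal N_\kappa(C)$ to a $C$-stable polynomial or to $0$ if and only if either*

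* *(a) $Tf=\ell(f)P$ for a linear functional $\ell$ and a $C$-stable polynomial $P$, or*
* *(b) $G_T$ is $(C\times C)$-stable, and $\deg_{w_j}G_T=\kappa_j$ for all $j\in J$.*

The degree clause in (b) is vacuous for discs and half-planes. For exteriors it says that stability in $w$ includes the point $\infty\in\phi_j^{-1}(\mathbb H)$, which is the convention of [5]. The clause is not written out in [1], but the theorem is false without it; see the remark in Section 4.

**Theorem B.** *A linear operator $T$ on $\mathbb C[z_1,\dots,z_n]$ maps every $\mathbb H^n$-stable polynomial to an $\mathbb H^n$-stable polynomial or to $0$ if and only if either*

* *(a) $Tf=\ell(f)P$ for a linear functional $\ell$ and an $\mathbb H^n$-stable polynomial $P$, or*
* *(b) the series $T[e^{-z\cdot w}]=\sum_\alpha T(z^\alpha)(-w)^\alpha/\alpha!$ is an entire function that is a locally uniform limit of $\mathbb H^{2n}$-stable polynomials.*

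### 1.2. Previous proofs

The original proof of Theorem A is in [2] and is presented in Wagner's survey [4]. It treats multi-affine polynomials with the Lieb–Sokal lemma. It then reaches general degrees by polarizing polynomials and operators and applying the Grace–Walsh–Szegő theorem.

The simplest earlier proof that I know is Leake's [5]. He homogenizes and builds the $\mathrm{SL}_2$-invariant apolarity form from Cayley's operator on tensor products. Using Laguerre's theorem, he proves a multivariate Grace theorem for this form; a version had been deduced from Theorem A in [3]. Through a symbol lemma and evaluation symbols he characterizes the operators that send stable polynomials to nonzero stable polynomials, and from this he derives the Borcea–Brändén statement. His method also covers closed regions and intervals, but only in bounded degree.

Theorem B needs a compactness property of stable polynomials. In [2] it comes from a multivariate Szász inequality. That inequality is proved by bounding all the coefficients with the help of auxiliary stability preservers, with a further argument on minimal elements of the support when the constant term vanishes. Wagner omits this part for lack of space. Knese [6] gives another proof, with better constants, based on determinantal representations of bivariate stable polynomials.

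### 1.3. What is new

The contribution is a shorter argument for each of the two hard steps.

1. **Sufficiency in Theorem A** follows from the identity of Theorem 2. The idea is to choose the pole of a polar derivative so that the value of a given linear functional does not change. The induction then runs directly on the functional and the polynomial. It needs no polarization, Grace–Walsh–Szegő theorem, apolarity form, tensor product or invariance property.

2. **Compactness in Theorem B** is reduced to one variable by the maximum principle on the analytic disc $\lambda\mapsto x+\lambda y+\lambda^2\bar x$ (Lemma 5). It needs no multivariate coefficient estimates or determinantal representations, and a zero at the origin is not a separate case.

Several ingredients are old, and I reprove them.

* Lemma 1 is Laguerre's theorem in de Bruijn's form [8]. Using it to lower degrees is classical in one variable, and Leake [5] does so in several.
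* The product-of-roots observation in Theorem 2 is the one behind Asano contraction [9].
* The perturbation argument for necessity, the Möbius transfer, and the approximation of the exponential symbol by algebraic symbols follow [2].
* The one-variable bound in Lemma 5 is Szász's [7]; see also [6]. The analytic disc is a homogeneous version of the Joukowski substitution used for Bernstein's polynomial growth estimate.

Apart from elementary facts about polynomials and Möbius maps, we use only Cauchy's formula, the maximum principle, and two standard theorems about holomorphic functions on a domain (a nonempty connected open subset of $\mathbb C^d$).

* **Montel.** A locally bounded sequence has a locally uniformly convergent subsequence.
* **Hurwitz.** If each term of a locally uniformly convergent sequence is zero-free or identically zero, then so is the limit.

## 2. A mean value identity

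**Lemma 1** (Laguerre). *Let $p\in\mathbb C[t]$ have degree at most $k$, where $k\ge1$, and let $s,x\in\overline{\mathbb D}$. Then*
$$p(x)+\frac{s-x}{k}\,p'(x)=p(y)\qquad\text{for some }y\in\overline{\mathbb D}.$$

*Proof.* Subtracting a constant from $p$, we may assume that the left side is $0$. Suppose that $p$ has no zero in $\overline{\mathbb D}$. Then $p(t)=p(0)\prod_{j=1}^k(1+\xi_jt)$ with all $\xi_j\in\mathbb D$, some possibly zero. Dividing the left side by $p(x)$ gives
$$0=\frac1k\sum_{j=1}^k\frac{1+s\xi_j}{1+x\xi_j}.$$
The map $\xi\mapsto(1+s\xi)/(1+x\xi)$ has no zero or pole in $\mathbb D$. So the image of $\mathbb D$ is a disc, a half-plane or a point, and it omits $0$. This image is convex, so the average above cannot be $0$. ∎

Write $E^\kappa_w(x)=\prod_{j}(1+w_jx_j)^{\kappa_j}$.

**Theorem 2.** *Let $L$ be a linear functional on $V_\kappa$, and put $g(w)=L(E^\kappa_w)$. For every $f\in V_\kappa$ there are $u,v\in\overline{\mathbb D}^{\,n}$ such that*
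$$L(f)=f(u)\,g(v).$$

*Proof.* We use induction on $|\kappa|$. If $\kappa=0$, then $f$ is constant and $L(f)=f\cdot L(1)$. Otherwise, after renumbering, $k:=\kappa_1\ge1$. Put $\kappa'=(k-1,\kappa_2,\dots,\kappa_n)$ and define the polar derivative
$$D_sf=f+\frac{s-x_1}{k}\,\partial_1f .$$
The polynomials $B=\partial_1f/k$ and $A=f-x_1B$ lie in $V_{\kappa'}$, and $D_sf=A+sB$. Hence
$$L\big((1+sx_1)D_sf\big)-L(f)=(s^2-1)\,L(x_1B)+s\,L(B+x_1A).$$
The right side vanishes for some $s\in\overline{\mathbb D}$. Indeed, if $L(x_1B)=0$, take $s=0$. Otherwise it is a quadratic in $s$ whose roots have product $-1$.

Fix such an $s$, and define $L'(h)=L((1+sx_1)h)$ on $V_{\kappa'}$. Then $L(f)=L'(D_sf)$. Applied in the variable $w_1$, the operator $D_s$ sends $(1+w_1x_1)^k$ to $(1+sx_1)(1+w_1x_1)^{k-1}$. Therefore $L'(E^{\kappa'}_w)=(D_sg)(w)$. By induction,
$$L(f)=L'(D_sf)=(D_sf)(u')\,(D_sg)(v')$$
for some $u',v'\in\overline{\mathbb D}^{\,n}$. Lemma 1, applied in the first variable, shows that these two factors are values of $f$ and $g$ on $\overline{\mathbb D}^{\,n}$. ∎

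## 3. The classification on the polydisc

**Proposition 3.** *Let $U\subset\mathbb C^n$ be a domain, let $S:V_\kappa\to\mathbb C[z_1,\dots,z_n]$ be linear, and put $\Gamma(z,w)=(SE^\kappa_w)(z)$. Then $S$ maps every $\mathbb D^n$-stable element of $V_\kappa$ to a $U$-stable polynomial or to $0$ if and only if either*

* *(a) $Sf=\ell(f)P$ for a linear functional $\ell$ and a $U$-stable polynomial $P$, or*
* *(b) $\Gamma$ is $(U\times\mathbb D^n)$-stable.*

*Proof.* Clearly (a) is sufficient. Assume (b), and let $f$ be $\mathbb D^n$-stable. For $0<r<1$ write $h_r(x)=h(rx)$. Fix $z\in U$, and apply Theorem 2 to the polynomial $f_r$ and the functional $h\mapsto(Sh_r)(z)$. This gives $u,v\in\overline{\mathbb D}^{\,n}$ with
$$(Sf_{r^2})(z)=f(ru)\,\Gamma(z,rv)\ne0 .$$
So $Sf_{r^2}$ is $U$-stable. Letting $r\to1$, Hurwitz's theorem shows that $Sf$ is $U$-stable or zero.

Conversely, suppose that $S$ has the stated property and that $\Gamma(\zeta,w)=0$ for some $\zeta\in U$ and $w\in\mathbb D^n$. The polynomial $E^\kappa_w$ has no zero on the closed polydisc. Its image vanishes at $\zeta$, so $SE_w^\kappa=0$. For any $h\in V_\kappa$, compactness shows that $E^\kappa_w+\varepsilon h$ is $\mathbb D^n$-stable for small $\varepsilon>0$. Hence
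$$Sh=\varepsilon^{-1}S(E^\kappa_w+\varepsilon h)$$
is $U$-stable or zero. Evaluation at $\zeta$ is therefore injective on the range of $S$. So the range has dimension at most one, and (a) holds, with $P=1$ if $S=0$. ∎

## 4. Proof of Theorem A

It remains to change variables. Put
$$p_j(t)=(a_jt+b_j)-i(c_jt+d_j),\qquad q_j(t)=(a_jt+b_j)+i(c_jt+d_j),$$
and let $\psi_j=p_j/q_j=(\phi_j-i)/(\phi_j+i)$. Expanding gives
$$q_j(s)q_j(t)-p_j(s)p_j(t)=2i\,K_j(s,t).\tag{1}$$
The polynomial $q_j$ has no zero in $C_j$. If $j\notin J$, then $\psi_j(C_j)=\mathbb D$. If $j\in J$, then $q_j$ has degree one and $\psi_j(C_j)=\mathbb D\setminus\{e_j\}$, where $e_j=\psi_j(\infty)\in\mathbb D$.

Write $\psi(w)=(\psi_1(w_1),\dots,\psi_n(w_n))$ and $q(w)^\kappa=\prod_jq_j(w_j)^{\kappa_j}$. The formula
$$(\Phi h)(w)=q(w)^\kappa\,h(\psi(w))$$
defines an injective, hence bijective, linear map $\Phi:V_\kappa\to V_\kappa$.

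**Lemma 4.** *Let $U\subset\mathbb C^n$ be a domain, and let $h(z,x)$ be a polynomial of degree at most $\kappa_j$ in each $x_j$. Put $\tilde h(z,w)=q(w)^\kappa h(z,\psi(w))$. Then $h$ is $(U\times\mathbb D^n)$-stable if and only if $\tilde h$ is $(U\times C)$-stable and $\deg_{w_j}\tilde h=\kappa_j$ for all $j\in J$.*

*Proof.* Stability of $\tilde h$ means that $h$ has no zero on $U\times\prod_j\psi_j(C_j)$. For $j\in J$, letting $w_j\to\infty$ in $\tilde h/w_j^{\kappa_j}$ shows that $\deg_{w_j}\tilde h=\kappa_j$ exactly when $h|_{x_j=e_j}\not\equiv0$. This proves "only if".

For "if", fill in the punctures one at a time. As $x_j\to e_j$, the other variables range over a product of $U$, discs and punctured discs, which is a domain. By Hurwitz's theorem the nonzero polynomial $h|_{x_j=e_j}$ has no zero there. ∎

*Proof of Theorem A.* By Lemma 4 with $h$ independent of $z$, the map $\Phi$ carries the $\mathbb D^n$-stable elements of $V_\kappa$ onto $\mathcal N_\kappa(C)$. So $T$ has the property in Theorem A exactly when $S=T\Phi$ has the property in Proposition 3 with $U=C$.

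The two conditions (a) are equivalent because $\Phi$ is invertible. By (1),
$$(2i)^{|\kappa|}\,G_T(z,w)=q(w)^\kappa\,\Gamma(z,-\psi(w)).$$
Lemma 4 with $h(z,x)=\Gamma(z,-x)$ now shows that the two conditions (b) are equivalent. ∎

**Remark.** The degree clause cannot be dropped. Take $n=1$, $\kappa=2$ and $\phi(t)=i(t+1)/(t-1)$. Then $C=\{|t|>1\}$, and $K(z,w)$ is a nonzero multiple of $1-zw$. The operator
$$T(f_0+f_1z+f_2z^2)=2f_0+f_1z$$
has rank two. Its symbol is a nonzero multiple of $1-zw$, so it has no zero in $C\times C$. However, $T$ sends $(2z+1)(z-1)\in\mathcal N_2(C)$ to $-2-z$, which vanishes in $C$.

## 5. Proof of Theorem B

In this section "stable" means having no zero when all the variables lie in $\mathbb H$.

**Lemma 5.** *Let $F\neq0$ be a formal power series in $d$ variables whose lowest-degree terms have total degree $m$. Let $F_N$ be stable polynomials that have no terms of total degree below $m$ and converge to $F$ coefficientwise. Then $F$ is entire, and $F_N\to F$ locally uniformly on $\mathbb C^d$.*

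*Proof.* The degree-$m$ part of $F$ is a nonzero homogeneous polynomial, so it has no zero on some closed cube $Q\subset(0,\infty)^d$. After dilating $Q$, we may assume that $Q=y+[-2,2]^d$.

*Step 1: lines in the directions of $Q$.* For $v\in Q$, the polynomial
$$t\mapsto F_N(tv)=t^m(\beta_0+\beta_1t+\beta_2t^2+\cdots)$$
is stable. After discarding finitely many $N$, the numbers $\beta_0,\ 1/\beta_0,\ \beta_1,\ \beta_2$ are bounded uniformly in $N$ and $v\in Q$. Write
$$F_N(tv)=\beta_0t^m\prod_j(1+\xi_jt),\qquad \operatorname{Im}\xi_j\le0 .$$
The sums $\sigma_1=\sum\xi_j=\beta_1/\beta_0$ and $\sigma_2=\sum\xi_j^2=\sigma_1^2-2\beta_2/\beta_0$ are uniformly bounded. Since the $\operatorname{Im}\xi_j$ all have the same sign,
$$\sum|\xi_j|^2=\operatorname{Re}\sigma_2+2\sum(\operatorname{Im}\xi_j)^2\le|\sigma_2|+2|\sigma_1|^2 .$$
For every $\eta\in\mathbb C$ we have $|1+\eta|^2=1+2\operatorname{Re}\eta+|\eta|^2\le\exp(2\operatorname{Re}\eta+|\eta|^2)$. Therefore
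$$|F_N(tv)|\le|\beta_0|\,|t|^m\exp\Big(|\sigma_1t|+\tfrac12|t|^2\sum|\xi_j|^2\Big)\le Me^{M|t|^2},\tag{2}$$
with $M$ independent of $N$, $v\in Q$ and $t\in\mathbb C$.

*Step 2: arbitrary points.* Let $x\in\overline{\mathbb D}^{\,d}$ and $R>0$. For $|\lambda|=1$,
$$x+\lambda y+\lambda^2\bar x=\lambda\big(y+2\operatorname{Re}(\bar\lambda x)\big)\in\lambda Q,$$
where conjugates and real parts are taken coordinatewise. By (2), the polynomial
$$\lambda\mapsto F_N\big(R(x+\lambda y+\lambda^2\bar x)\big)$$
has modulus at most $Me^{MR^2}$ on the unit circle. The maximum principle at $\lambda=0$ gives $|F_N(Rx)|\le Me^{MR^2}$.

Thus $(F_N)$ is locally bounded on $\mathbb C^d$. By Montel's theorem, every subsequence has a locally uniformly convergent subsequence. By Cauchy's formula, each limit has Taylor series $F$. Hence $F$ is entire and the whole sequence converges to it. ∎

*Proof of Theorem B.* For $N\ge1$ write $W_N=V_{(N,\dots,N)}$. For a linear operator $S$ defined on $W_N$, put
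$$G_N^S(z,w)=S\Big[\prod_{j}\Big(1-\frac{z_jw_j}{N}\Big)^N\Big]=\sum_{\alpha\le(N,\dots,N)}\gamma_{N,\alpha}\,S(z^\alpha)\frac{(-w)^\alpha}{\alpha!},\tag{3}$$
where $\gamma_{N,\alpha}=\prod_j\prod_{0\le l<\alpha_j}(1-l/N)$. The numbers $\gamma_{N,\alpha}$ in (3) are positive, and $\gamma_{N,\alpha}\to1$ as $N\to\infty$ for each fixed $\alpha$.

The polynomial $G_N^S$ arises from $S[\prod_j(z_j+w_j)^N]$ by substituting $w_j\mapsto-N/w_j$, which is a bijection of $\mathbb H$, and multiplying by $\prod_j(-w_j/N)^N$. So for $\phi_j(t)=t$, condition (b) of Theorem A says exactly that $G^S_N$ is stable.

*Necessity.* Suppose that $T$ maps stable polynomials to stable polynomials or to $0$. If $T=0$, then (a) holds. If $T$ has rank one, its range is spanned by the image of a monomial. Monomials are stable, so (a) holds again.

Otherwise $T|_{W_N}$ has rank at least two for all large $N$, and Theorem A shows that $G_N^T$ is stable. By (3), $G_N^T$ converges coefficientwise to the nonzero series $T[e^{-z\cdot w}]$, and every monomial of $G^T_N$ occurs in that series. Lemma 5 gives (b).

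*Sufficiency.* Clearly (a) is sufficient. Assume (b), and take stable polynomials
$$F_k(z,w)=\sum_\alpha F_{k,\alpha}(z)\frac{(-w)^\alpha}{\alpha!}\qquad(k\ge1)$$
that converge locally uniformly to $T[e^{-z\cdot w}]$. By Cauchy's formula, $F_{k,\alpha}\to T(z^\alpha)$ locally uniformly for each $\alpha$.

Put $N_k=k+\deg F_k$, and define $T_k$ on $W_{N_k}$ by $T_k(z^\alpha)=F_{k,\alpha}/\gamma_{N_k,\alpha}$. By (3), $G^{T_k}_{N_k}=F_k$, which is stable.

Let $f$ be stable. For large $k$ we have $f\in W_{N_k}$, and $T_kf$ is stable or zero by Theorem A. Since $\gamma_{N_k,\alpha}\to1$, we have $T_kf\to Tf$ locally uniformly. By Hurwitz's theorem, $Tf$ is stable or zero. ∎
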